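# Ricci flow on conic surfaces with arbitrary cone angles: convergence and bouquets of solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** For positive Euler characteristic, the convergence theory of the angle-preserving Ricci flow on conic surfaces has assumed that all cone angles are less than $2\pi$. We allow arbitrary angles and genus. The flow either converges to a constant curvature metric or concentrates, and it always converges in Troyanov's subcritical range. In a supercritical range containing all previously treated positive cases, a concentrating flow converges to an explicit bouquet of shrinking solitons, and we compute the rate of collapse. Every bouquet satisfying the strict form of a necessary inequality occurs. In particular, the flow can blow up at any number of points.

## 1. Introduction

Let $M$ be a closed connected Riemann surface with cone angles $2\pi\beta_j>0$ at $p_1,\dots,p_k$. Put
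$$M^*=M\setminus\{p_j\},\qquad \chi=\chi(M)+\sum_j(\beta_j-1),\qquad \beta_*=\min(1,\beta_1,\dots,\beta_k).$$
We assume $\chi>0$; the easier case $\chi\le0$ is treated at the end of §3. Scale the area to be $\lambda=4\pi\chi$. The normalized Ricci flow is then
$$\partial_tg=(1-R)g .$$

Write $g=e^vg_*$, where $g_*$ is the reference conic metric fixed in §2. By a *solution* we mean that:

- $v$ is smooth on $M^*\times(0,\infty)$ and continuous on $M^*\times[0,\infty)$;
- $v$ is bounded on each $M^*\times[0,T]$;
- $v_t$ and $v_{tt}$ are bounded on each $M^*\times[\delta,T]$ with $\delta>0$.

Yin [Y, Theorems 1.1 and 1.2] constructs such solutions for all angles and all sufficiently regular initial metrics. These include the conic metrics that are smooth on $M^*$ and flat near the $p_j$.

### Previous results

Suppose all $\beta_j<1$, which forces $M=S^2$. Mazzeo, Rubinstein and Sesum [MRS] proved convergence to constant curvature under Troyanov's condition $\chi<2\beta_*$. In the complementary regime they obtained blow-up at exactly one point. Phong, Song, Sturm and Wang [PSSW1, PSSW2] identified the limit in that regime as a single football, of constant curvature or a soliton. See also Ramos [R].

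For larger angles, Yin [Y] proved long-time existence and regularity, and Troyanov [T] proved that constant curvature metrics exist when $\chi<2\beta_*$. Kavallaris and Suzuki [KS] proved convergence for the analogous equation without singular weights and with mass at most $8\pi$. I know of no general convergence theorem for the conic flow with $\chi>0$ and an angle above $2\pi$. Such a point is an atom of negative curvature, and the usual proofs of Hamilton's and Perelman's estimates fail there.

### New results

Let $\bar v$ be the mean of $v$ with respect to a smooth background metric.

**Theorem A.** *For arbitrary angles and genus, exactly one of the following holds.*

**(I)** *$v(t)\to v_\infty$ uniformly on $M$ and smoothly on compact subsets of $M^*$, where $g_\infty=e^{v_\infty}g_*$ has $R\equiv1$ and the same cone angles. The uniform rate is $O(t^{-\alpha})$ for some $\alpha>0$. It is exponential if $1$ is not an eigenvalue of the Friedrichs Laplacian $-\Delta_{g_\infty}$.*

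**(II)** *$\bar v(t)\to-\infty$, and every weak limit of the area measures is supported on at most $\chi/\beta_*$ points.*

To describe the limits in case (II), let $\beta,\gamma>0$. Define $\xi=\xi(\beta,\gamma)\in\mathbb R$ and $U$ by
$$\int_{-2\gamma}^{2\beta}xe^{\xi x}dx=0,\qquad U(y)=e^{-\xi y}\int_y^{2\beta}xe^{\xi x}dx .$$
Let $S(\beta,\gamma)$ be the sphere with metric $U^{-1}dy^2+U\,d\theta^2$, $-2\gamma\le y\le2\beta$. This is the classical shrinking soliton with cone angles $2\pi\beta$ and $2\pi\gamma$.

**Theorem B.** *Suppose $0<\chi<2$ and (II) holds. Then the diameter stays bounded. The area concentrates exactly at the points $p_j$, $j\in J$, for a fixed nonempty set $J$ with*
$$B:=\sum_{j\in J}\beta_j\le\chi/2 .$$
*Suppose also that $\chi\le1+B$, which is automatic if $\chi\le1+\beta_*$. Put $\gamma_j^*=\beta_j(\chi-B)/B$. Then, as $t\to\infty$:*

1. *$(M,g(t))$ converges in the Gromov–Hausdorff sense to the bouquet $\bigvee_{j\in J}S(\beta_j,\gamma_j^*)$, joined at the tips $y=-2\gamma_j^*$. After dilating the coordinate at each $p_j$, the convergence is smooth away from the tips.*
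2. *The area measure converges to $4\pi\chi\sum_{j\in J}(\beta_j/B)\,\delta_{p_j}$.*
3. *Let $\kappa\ge0$ solve $\int_{-1}^{B/(\chi-B)}xe^{\kappa x}dx=0$. Then $v/t\to-\kappa$ locally uniformly on $M^*$, and $v(p_j,t)/t\to\kappa B/(\chi-B)$ for $j\in J$.*

If $\chi<2\beta_*$, no such $J$ exists. This removes the angle restriction from the convergence theorem of [MRS].

**Corollary.** *If $0<\chi<2\beta_*$, every solution converges as in (I), for any genus and any cone angles.*

**Theorem C.** *Let $0<\chi<2$. Every nonempty $J$ with $\sum_{j\in J}\beta_j<\chi/2$ is the concentration set of some solution of type (II).*

**Example.** On a surface of genus $\mathfrak g$, take $n\ge2$ points with $\beta=1/(4n)$ and one with $\beta=n+2\mathfrak g-1/4$. Then $\chi=1$. For each $1\le m\le n$, some solution converges to a bouquet of $m$ copies of $S(\frac1{4n},\frac1m-\frac1{4n})$. So one-point blow-up [MRS] and independence of the limit from the initial metric [PSSW2] both fail once a large angle is allowed.

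If $k\ge1$ and all $\beta_j<1$, then $\chi\le1+\beta_*<2$ and $\chi\le\beta_i+\beta_j$ for $i\ne j$. Hence $J$ is a single point, and Theorem B recovers the limits of [PSSW1, PSSW2] and adds the rates in item 3.

We do not identify the limit in case (II) when $\chi\ge2$ or $\chi>1+B$. We also do not decide which sets with $B=\chi/2$ occur.

## 2. Preliminaries

Fix a smooth conformal metric $\bar g$ of area $1$. On $M$, the symbols $\Delta$, $\nabla$, $\int$ and the mean-zero Green function $G$ refer to $\bar g$. Define $g_*=h\bar g$ by
$$\Delta\log h=R_{\bar g}-\lambda+4\pi\sum(\beta_j-1)\delta_{p_j}.$$
Choose coordinate discs $D_j=\{|\zeta_j|<1\}$ centred at the $p_j$, with disjoint closures. On $\overline{D_j}$, $h$ is $|\zeta_j|^{2\beta_j-2}$ times a smooth positive function. Fix $p>1$ such that $h\in L^{p_1}$ for some $p_1>p$.

With $u=he^v$, the flow reads
$$u_t=\Delta v-\lambda+u,\qquad Ru=\lambda-\Delta v,\qquad v_t=1-R. \tag{1}$$
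Isolated singularities of bounded harmonic functions are removable, so $v,v_t\in W^{2,p}(M)$ for $t>0$. This justifies the integrations by parts below. In particular $\int u=\lambda$ for all $t$. Since $\int_{\{\varphi>0\}}\Delta\varphi\le0$ for $\varphi\in W^{2,p}$, we also have the comparison principle and
$$\|u_1(t)-u_2(t)\|_1\le e^t\|u_1(0)-u_2(0)\|_1. \tag{2}$$

In proving Theorems A and B we shift time so that $v_t$ and $v_{tt}$ are bounded up to $t=0$. Choose $\varepsilon_0\ge0$ with $R(0)\ge-\varepsilon_0$. Since $R_t=\Delta_gR+R^2-R$, the function $r=R+\varepsilon_0e^{-t}$ satisfies $r_t\ge\Delta_gr-r$. Gronwall's inequality for $\int r_-^2u$ gives $r\ge0$, that is,
$$v_t\le1+\varepsilon_0e^{-t}. \tag{3}$$

The convex functional $F(v)=\int(\frac12|\nabla v|^2+\lambda v)$ satisfies
$$\frac{d}{dt}F(v)=-D(t),\qquad D=\int uv_t^2. \tag{4}$$

Our substitute for a curvature bound is the time average
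$$V_\tau(t)=\frac1{1-e^{-\tau}}\int_0^\tau e^{-r}v(t+r)\,dr,\qquad0<\tau\le1 .$$
By (3) and (1),
$$v(t+\tau)-C\tau\le V_\tau(t)\le v(t)+C\tau,\qquad \lambda-\Delta V_\tau(t)=\frac{u(t)-e^{-\tau}u(t+\tau)}{1-e^{-\tau}}. \tag{5}$$

Away from cone points, two-sided bounds on the conformal factor give interior bounds on all derivatives, by the Krylov–Safonov and Schauder estimates. We use this without further comment. The letters $c,C$ denote positive constants independent of time.

## 3. Proof of Theorem A

**Case 1: $\bar v\to-\infty$.** We use the argument of Brezis and Merle [BM]. By (3), the negative part of $\nu_t=R\,dA_g$ has mass tending to zero. Given $t_n\to\infty$, pass to a subsequence with $\nu_{t_n}^+\rightharpoonup\nu$, where $\nu$ has mass $\lambda$.

Suppose $\nu(\{x_0\})<m<4\pi\beta_*$. Green's formula and Jensen's inequality give, on a small ball $B_0$ about $x_0$ and for large $n$,
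$$\int_{B_0}he^{v(t_n)-\bar v(t_n)}\le C\sup_{x'}\int h(x)\,d(x,x')^{-m/2\pi}\,dx<\infty .$$
So the area of $B_0$ tends to zero. At most $\chi/\beta_*$ points have $\nu(\{x_0\})\ge4\pi\beta_*$, which proves (II).

**Case 2: $\bar v(t_n)\ge-C$ for some $t_n\to\infty$.** We use the Łojasiewicz–Simon method, as [KS] do in the smooth setting.

Jensen's inequality gives $\bar v\le C$, and (3) gives $\bar v\ge-C$ on $[t_n-1,t_n]$. By (4), $v$ is bounded in $H^1$ on these intervals, $F$ decreases to a finite limit $F_\infty$, and $\int^\infty D<\infty$. Moving $t_n$ within these intervals, we may assume $D(t_n)\to0$ and $v(t_n)\rightharpoonup v_\infty$ in $H^1$.

By Trudinger's inequality, $v\mapsto he^v$ is analytic from $H^1$ to $L^p$ and takes weakly convergent sequences to strongly convergent ones. Put $E(v)=F(v)-\int he^v$. Along the flow, $E=F-\lambda$ and $E'(v)=-uv_t$. On $H^1$-bounded sets, Cauchy–Schwarz therefore gives
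$$\|E'(v)\|_{H^{-1}}\le C\sqrt D .$$
Hence $v(t_n)\to v_\infty$ strongly in $H^1$, $E'(v_\infty)=0$, and $F(v_\infty)=F_\infty$. In particular $v_\infty\in W^{2,p}$ and $R_{g_\infty}=1$.

The Hessian $E''(v_\infty)=-\Delta-u_\infty:H^1\to H^{-1}$ is Fredholm of index zero. For an analytic functional with this property, [FM, Theorem 1] gives $\vartheta\in[\frac12,1)$ and an $H^1$-ball $\mathcal N$ about $v_\infty$ on which
$$\|E'(v)\|_{H^{-1}}\ge c|E(v)-E(v_\infty)|^\vartheta .$$
If the Hessian is invertible, Taylor's formula allows $\vartheta=\frac12$. We may assume $F>F_\infty$, since otherwise the flow is eventually stationary. While $v(t)\in\mathcal N$, we get
$$2\|\partial_t\sqrt u\|_2=\sqrt D\le-C\frac d{dt}(F-F_\infty)^{1-\vartheta}. \tag{6}$$

*Claim: if $t_i\to\infty$ and $\sqrt{u(t_i)}\to\sqrt{u_\infty}$ in $L^2$, then $v(t_i)\to v_\infty$ in $H^1$.* Indeed, $v(t_i)\to v_\infty$ in measure, so Poincaré's inequality gives $|\bar v|\le C+C\|\nabla v\|_2$ at these times. Since $F$ is bounded, $v(t_i)$ is bounded in $H^1$ and converges weakly to $v_\infty$. The convergence is strong because $F(v(t_i))\to F(v_\infty)$.

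By the claim there is $\delta>0$ such that, for large $t$, $\|\sqrt u-\sqrt{u_\infty}\|_2\le\delta$ implies $v\in\mathcal N$. Integrating (6) from $t_n$, with $n$ large, shows that the flow never leaves this $\delta$-ball and that
$$d(t):=\sup_{t'\ge t}\|\sqrt{u(t')}-\sqrt{u_\infty}\|_2\le C(F(v(t))-F_\infty)^{1-\vartheta}.$$
Since $(F-F_\infty)'\le-c(F-F_\infty)^{2\vartheta}$, the function $d$ decays polynomially, and exponentially if $\vartheta=\frac12$. The claim then gives $v(t)\to v_\infty$ in $H^1$.

For fixed $\tau$, the equation in (5) and the $W^{2,p}$ estimate show that $V_\tau(t)\to v_\infty$ uniformly. Moreover,
$$V_\tau(t)-C\tau\le v(t)\le V_\tau(t-\tau)+C\tau .$$
Letting $\tau\to0$ gives $v(t)\to v_\infty$ uniformly.

For the rate, boundedness of $v$ gives $\int h|v-v_\infty|^2\le Cd^2$. Both $h^{p_1}$ and a small negative power of $h$ are integrable, so Hölder's inequality gives $\|u-u_\infty\|_p+|\bar v-\bar v_\infty|\le Cd^{\,\epsilon}$ for some $\epsilon>0$. Hence
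$$\|v(t)-v_\infty\|_\infty\le C\big(\tau+\tau^{-1}d(t-1)^\epsilon\big).$$
Taking $\tau=d(t-1)^{\epsilon/2}$ proves (I). ∎

**Remark ($\chi\le0$).** Let $g_\infty$ be the conic metric of the same area with $R\equiv\rho\le0$ [T], and write $g=e^\varphi g_\infty$. The normalized flow is $\partial_te^\varphi=\Delta_{g_\infty}\varphi+\rho(e^\varphi-1)$. Comparison with the solutions $e^\varphi=1+\mathrm{const}\cdot e^{\rho t}$ bounds $\varphi$, and gives exponential uniform convergence if $\rho<0$. If $\rho=0$, Poincaré's inequality gives exponential decay of $\int(e^\varphi-1)^2dA_{g_\infty}$. Since $R$ is again bounded below, the last step above, with unweighted time averages, makes the convergence uniform.

## 4. Comparison with a cylindrical metric

From now on $0<\chi<2$, so $\lambda<8\pi$. Write $\zeta_j=e^{s+i\theta}$. Fix a smooth conformal metric $g_c$ on $M^*$ equal to $ds^2+d\theta^2$ on each punctured disc.

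**Lemma 1.** *We have $g(t)\le Cg_c$ for all $t$, where $C$ depends only on the fixed data and on an upper bound for $g(0)/g_c$.*

*Proof.* We use level sets in the manner of Talenti [Ta]. In this proof, norms, areas and gradients refer to $g_c$.

Choose $K<4\pi$ and $m$ with $\lambda<m<2K$. Apply the sharp Euclidean Sobolev inequality in nearly isometric charts, using a partition of unity with uniformly bounded gradients and overlaps. For some $K'>K$ this gives $\|f\|_2\le K'^{-1/2}\|\nabla f\|_1+C\|f\|_1$. Hence there is $A_0>0$ such that smooth bounded sets of area $A\le A_0$ have squared perimeter at least $KA$.

Write $g=qg_c$, so that $q_t=\Delta_c\log q-R_c+q$. On bounded time intervals $q\to0$ uniformly at the ends. Put
$$\Lambda(\ell,t)=\int(q-\ell)_+,\qquad A(\ell)=|\{q>\ell\}|\le\lambda/\ell .$$
Choose $\ell_0$ with $\lambda/\ell_0\le A_0$ and $m\sup|R_c|/\ell_0\le2K-m$. Let
$$b(\ell)=m(1-x)_+^2,\qquad x=\sqrt{\ell/\ell_2},$$
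with $\ell_2$ so large that $b>\lambda$ for $\ell\le\max(\ell_0,\sup q(0))$. We claim that $\Lambda<b+\delta e^{2t}$ for all $\ell\ge\ell_0$ and $\delta>0$. This implies $q\le\ell_2$.

If not, equality first occurs at some $\ell_1>\ell_0$ and $t_1>0$. The convex function $\Lambda(\cdot,t_1)$ is touched from above by a $C^1$ function, so it is differentiable at $\ell_1$. Thus $|\{q=\ell_1\}|=0$ and $A(\ell_1)=-b'(\ell_1)$. Since $\Lambda>0$ there, we have $A(\ell_1)>0$ and $x<1$.

The function $\Phi(\ell)=-\int_{\{q>\ell\}}\Delta_c\log q$ is continuous at $\ell_1$, as is $A$. At regular values, $\ell\Phi=\int_{\{q=\ell\}}|\nabla q|$. The coarea formula and Cauchy–Schwarz give
$$KA\le\ell\,\Phi\cdot(-A')\quad\text{for a.e. }\ell\ge\ell_0 .$$
It follows that $\Phi\ge KA/(\ell b'')$ at $\ell_1$. Otherwise $\Lambda-b$ would be strictly convex near its maximum point $\ell_1$.

At $\ell_1$ we have $\ell A=mx(1-x)$, $\ell^2b''=mx/2$ and $b+\ell A=m(1-x)$. Therefore
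$$\Lambda_t=-\Phi-\int_{\{q>\ell_1\}}R_c+\Lambda+\ell_1A\le(1-x)\Big(-2K+\frac{m\sup|R_c|}{\ell_0}+m\Big)+\delta e^{2t_1}\le\delta e^{2t_1}.$$
First contact requires $\Lambda_t\ge2\delta e^{2t_1}$, a contradiction. ∎

## 5. The structure of concentration

### 5.1 Reduction to concave functions

This subsection does not assume (II). Its constants depend only on the fixed data, on $\sup g(0)/g_c$ and, if $\varepsilon_0>0$, on $\varepsilon_0$ and $\sup v(0)$.

Put $V=V_1$, $a(t)=-\int V(t)$ and $n=\lambda-\Delta V$. By (3) and (5),
$$-C\varepsilon_0e^{-t}u\le n\le2u .$$
So $|n|\,dA_{\bar g}$ has bounded mass and, by Lemma 1, is at most $C\,dA_{g_c}$. Green's formula gives $|\nabla V|(x)\le C\int|n(x')|/d(x,x')\,dx'$. Splitting this integral at half the distance from $x$ to the cone points yields
$$|\nabla V|_{g_c}\le C,\qquad\text{hence}\quad V=-a+O(1)\text{ on compact subsets of }M^*. \tag{7}$$
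In particular, on $M_0=M\setminus\bigcup D_j$ we have $g(t+1)\le Ce^{-a(t)}\bar g$.

Work on one disc $D_j$ and write $\beta=\beta_j$ and $g=e^w(ds^2+d\theta^2)$. Then $w=v+2\beta s+\psi(\zeta_j)$ with $\psi$ smooth, and
$$\partial_te^w=w_{ss}+w_{\theta\theta}+e^w. \tag{8}$$
Let $\langle\cdot\rangle$ denote the mean over $\theta$. Define
$$y(s,t)=2\beta-\int_{-\infty}^s\langle e^w\rangle,\qquad m_j(t)=\operatorname{Area}_{g(t)}D_j .$$

The function $W_0=\langle V+2\beta s+\psi\rangle$ has $W_0'(-\infty)=2\beta$ and $W_0''=-\tilde n$, where
$$\tilde n=\frac{\langle e^{w(t)}\rangle-e^{-1}\langle e^{w(t+1)}\rangle}{1-e^{-1}}.$$
Set
$$W(s,t)=W_0(s,t)-\int_{-\infty}^s(s-r)\,\tilde n_-(r,t)\,dr .$$
Then $W$ is concave in $s$, with $0\le-W''=\tilde n_+\le2\langle e^w\rangle$.

The area bound and the estimate $e^w\le e^{\sup v(0)+C+t+2\beta s}$ give
$$\int(1+|s|)\,\tilde n_-\le C\varepsilon_0(1+t)e^{-t}.$$
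This bounds $W-W_0$ in $L^\infty$, and its derivative in $L^1\cap L^\infty$. By (3), (5) and (7),
$$w(s,\theta,t+r)-C\le W(s,t)\le w(s,\theta,t)+C\qquad(1\le r\le2), \tag{9}$$
$$y(s,t)=e^{-1}y(s,t+1)+(1-e^{-1})W'(s,t)+o(1), \tag{10}$$
where the error tends to zero uniformly in $s$ as $t\to\infty$. We also have
$$W\le C,\quad|W'|\le C,\quad\int e^W ds\le C,\quad W'(-\infty)=2\beta,\quad W(0,t)=-a(t)+O(1).$$

If $m_j(t)\le\pi\beta$, then $W'\ge2\beta-m_j/\pi\ge\beta$. So (9) gives
$$m_j(t)\le\pi\beta\ \Longrightarrow\ w(s,\theta,t+r)\le C-a(t)+\beta s\qquad(1\le r\le2). \tag{11}$$
Iterating (11) proves that a disc which has lost its area cannot regain it:

**Lemma 2.** *There is a constant $a_0$ such that, if $a\ge a_0$ on $[t_0,\infty)$ and $m_j(t_0)\le\pi\beta_j$, then $m_j(t)\le\pi\beta_j$ and $m_j(t+1)\le Ce^{-a(t)}$ for all $t\ge t_0+1$.*

### 5.2 The surviving discs

Now assume (II), so that $a\to\infty$. Let $J$ be the set of $j$ with $m_j(t)>\pi\beta_j$ for all large $t$. By (7), (11) and Lemma 2, the area and diameter of $M\setminus\bigcup_{j\in J}D_j$ tend to zero. In particular $J\ne\emptyset$. Put $\Gamma=\chi-B$.

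**Proposition 3.** *For $j\in J$ and large $t$, the equation $y(-L_j(t),t)=0$ defines $L_j(t)>0$. With $\gamma_j(t)=-\frac12W_j'(0,t)$, we have*
$$c\le\gamma_j\le C,\qquad\sum_{j\in J}\gamma_j\to\Gamma,\qquad2\gamma_jL_j=a+O(1), \tag{12}$$
$$|L_j(t)-L_j(t')|\le C(1+|t-t'|),\qquad w\le C-c|s+L_j(t)|, \tag{13}$$
$$W_j(s,t)=\min\{2\beta_j(s+L_j),\,-2\gamma_j(s+L_j)\}+O(1). \tag{14}$$
*Moreover $B\le\chi/2$.*

*Proof.* Throughout, $t$ is large, and we drop $j$ when working on one disc.

**Step 1: the outer slope.** Convexity of $F$ and (4) give $F(V)\le C$, so $\frac12\int|\nabla V|^2\le\lambda a+C$. Since $W'-2\beta-\langle V\rangle'$ is bounded in $L^2(ds)$,
$$\pi\sum_{j\in J}\int_{-\infty}^0(W_j'-2\beta_j)^2ds\le\lambda a+C\sqrt a. \tag{15}$$
Hence the interval $\{W'\le\beta\}$ has length at most $Ca$.

Let $W^*(t)=\max_sW$. By (9) and $m_j(t+1)>\pi\beta$,
$$c\le\int e^W\le(Ca+\beta^{-1})\,e^{W^*}.$$
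So $W$ falls from $W^*\ge-\log a-C$ to $W(0)=-a+O(1)$ over a length at most $Ca$. Concavity gives $\gamma\ge c$.

Since $y$ is bounded, (10) now gives $\limsup_{t\to\infty} y(0,t)<0$. Fix $\eta\in(0,\beta)$ with $y(0,t)\le-2\eta$ for large $t$. As $y$ is strictly decreasing in $s$, $L$ is well defined.

**Step 2: noncollapsing.** Let $I(t)=\{s:|y(s,t)|\le\eta\}$. The corresponding annulus has area $4\pi\eta$, and there is area at least $2\pi\eta$ on each side of it in $D_j$. By (9), if $s\in I(t+1)$, the integral of $e^{W(\cdot,t)}$ on each side of $s$ is at least $c$. For such $s$ we claim
$$|W'(s,t)|\le Ce^{W^*(t)},\qquad W(s,t)\ge W^*(t)-C. \tag{16}$$

The first bound follows by comparing $W$ with its tangent line at $s$. For the second, let $\delta=W^*-W(s)>0$ and compare $W$ with the chord from a maximum point to $s$. By concavity, the integral of $e^W$ beyond $s$ is at most $(e^\delta-1)^{-1}$ times the integral between the two points. Hence $\delta\le C$.

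From (16), $\int e^W\le C$ and (9), we obtain
$$ce^{-W^*(t)}\le|I(t+1)|\le Ce^{-W^*(t)}. \tag{17}$$

Suppose $|I(t+1)|$ exceeds a large constant $C_1$. Then $W'(\cdot,t)$ is small on $I(t+1)$, by (16) and (17). Since $e^{-1}<\frac12$, (10) gives
$$I(t+1)\subset\{|y(\cdot,t)|\le\eta/2\}.$$
The part of $I(t)$ where $|y|>\eta/2$ carries area $2\pi\eta$. By (9) and (17), its length is at least $ce^{-W^*(t-1)}\ge c'|I(t)|$. So in all cases
$$|I(t+1)|\le\max\{C_1,\,(1-c')|I(t)|\}.$$
By Step 1 and (17), $|I|$ is locally bounded in time. It is therefore bounded, and $W^*\ge-C$.

**Step 3: the profile.** By (16), $W(-L(t+1),t)\ge-C$. Together with concavity, $W\le C$ and $\int e^W\le C$, this gives
$$W(s,t)\le C-c|s+L(t+1)|.$$
By (9), the same bound holds for $w(t+r)$, $1\le r\le2$. The circle $s=-L(t+r)$ has area at least $2\pi\eta$ on each side in $D_j$, so $|L(t+r)-L(t+1)|\le C$. This proves (13).

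Since $|W'|\le C$, we also have $W(-L(t),t)=O(1)$. Moreover $|W''|\le Ce^{-c|s+L|}$ by (13). Integrating twice, with $W'(-\infty)=2\beta$ and $W'(0)=-2\gamma$, gives (14). Setting $s=0$ in (14) gives $2\gamma L=a+O(1)$.

Next, $4\pi(\beta_j+\gamma_j)=\int_{D_j}n+o(1)$. Since $\int n=\lambda$ and $|n|\le Cu$, summing over $J$ gives $\sum(\beta_j+\gamma_j)\to\chi$. This completes (12).

**Step 4: the bound on $B$.** By (14) and Cauchy–Schwarz,
$$\int_{-L_j}^0(W_j'-2\beta_j)^2\ge4(\beta_j+\gamma_j)^2L_j-C.$$
Insert this in (15), use (12), and apply Cauchy–Schwarz again:
$$2\chi+o(1)\ge\sum_{j\in J}\frac{(\beta_j+\gamma_j)^2}{\gamma_j}\ge\frac{\chi^2}\Gamma-o(1).$$
Thus $\chi\le2\Gamma$, which is $B\le\chi/2$. ∎

By (12), $L_j\to\infty$. So (13) shows that the diameter is bounded and that the area of $D_j$ concentrates at $p_j$. This proves the first assertion of Theorem B.

## 6. A Liouville theorem on the cylinder

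Define $w_{\beta,\gamma}(s)=\log U(y(s))$, where $dy/ds=-U(y)$ and $y(0)=0$. Then $e^{w_{\beta,\gamma}}(ds^2+d\theta^2)$ is the metric of $S(\beta,\gamma)$, and
$$w_{\beta,\gamma}'=y+\xi e^{w_{\beta,\gamma}}. \tag{18}$$

**Proposition 4.** *Let $0<\beta<1$ and $0<\gamma\le1$. Let $w$ be a smooth solution of (8) on $\mathbb R\times S^1$ for all $t\in\mathbb R$. Suppose that, for some function $\sigma$,*
$$\big|w-\min\{2\beta(s-\sigma(t)),-2\gamma(s-\sigma(t))\}\big|\le C,\qquad|\sigma(t)-\sigma(t')|\le C(1+|t-t'|).$$
*Then $w=w_{\beta,\gamma}(s+\xi t+s_0)$ for some $s_0$.*

*Proof.* We use the $H$-functional of Kähler geometry (see [He], and [DS, §3] for its history) and Hörmander's $L^2$ identity [Hö]. In this proof $u=e^w$, $z=s+i\theta$, and derivatives and integrals are Euclidean.

**Step 1: the functional.** Put
$$\Psi(t)=\int_0^\infty e^{-r}w(t+r)\,dr,\qquad f=\Psi-w.$$
The hypotheses make $f$ uniformly bounded. By (8),
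$$\Delta\Psi=-u,\qquad\Psi_t=f,\qquad u_t=-\Delta f,\qquad f_t=f+u^{-1}\Delta f .$$
In particular $\Psi$ is smooth. The function
$$H=Z^{-1}\int fe^\Psi-\log Z,\qquad Z=\int e^\Psi,$$
is bounded in $t$. We have $Z'=\int fe^\Psi$ and
$$\partial_t(fe^\Psi)=(f+f^2)e^\Psi+\Delta e^f-|\nabla f|^2e^f .$$
Integrate this in time and against cutoffs $\varphi(s/N)$. The term $\Delta e^f$ contributes $O(1/N)$. Letting $N\to\infty$ shows that $H$ is locally absolutely continuous, with
$$H'=-\mathcal D/Z,\qquad\mathcal D=\int|\nabla f|^2e^f-\int f_0^2e^\Psi,\qquad f_0=f-Z^{-1}\!\int fe^\Psi .$$
Here $\mathcal D$ is finite for a.e. $t$.

**Step 2: monotonicity.** In $L^2(e^\Psi)$, let $T=\partial_{\bar z}$, with formal adjoint $T^*\alpha=-\alpha_z-\Psi_z\alpha$. Since $[T,T^*]=u/4$,
$$\|T^*\alpha\|^2=\|T\alpha\|^2+\tfrac14\int u|\alpha|^2e^\Psi\qquad(\alpha\in C_c^\infty).$$
A Laurent mode $e^{lz}$ lies in $L^2(e^\Psi)$ only if $-\beta<l<\gamma$. As $\beta,\gamma\le1$, every holomorphic function in $L^2(e^\Psi)$ is constant. So there are $\alpha_i\in C_c^\infty$ with $T^*\alpha_i\to f_0$.

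With $X=4f_{\bar z}/u$, expanding the square gives
$$\|T\alpha_i\|^2+\tfrac14\int u|\alpha_i-X|^2e^\Psi=\|T^*\alpha_i\|^2-2\operatorname{Re}(T^*\alpha_i,f_0)+\int|\nabla f|^2e^f\longrightarrow\mathcal D .$$
Hence $\mathcal D\ge0$, and $\mathcal D=0$ forces $X$ to be holomorphic.

**Step 3: the case of constant $H$.** Here $X$ is holomorphic for a.e. $t$, hence for all $t$ by continuity. We have $f_t=f+X_z+Xw_z$. Applying $4\partial_{\bar z}$ gives $(Xu)_t=Xu+X\Delta w=Xu_t$. So $X$ is independent of $t$.

Since $\int|X|^2u^2<\infty$ for a.e. $t$, only the modes $-2\beta<l<2\gamma$ occur in $X$. These have $|l|\le1$, so $X\partial_z$ extends holomorphically to the sphere with coordinate $\zeta=e^z$.

If $X=0$, then $w$ is stationary and $\tilde v=w-2\beta s$ solves $-\Delta_\zeta\tilde v=|\zeta|^{2\beta-2}e^{\tilde v}$ on $\mathbb C$ with finite mass. For noninteger $\beta>0$, all such solutions are radial [PT].

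Suppose $X\ne0$. Since $\partial_z(Xu)=\Delta f$ is real, the Möbius group generated by $iX\partial_z$ preserves the area measure. By Poincaré recurrence the group is elliptic. It fixes the points near which the density relative to the round metric is unbounded. These are $\zeta=0$ and, if $\gamma<1$, $\zeta=\infty$. So it is the rotation group in a coordinate $\zeta/(1-b\zeta)$, where $b=0$ if $\gamma<1$. In the corresponding cylinder coordinate, $X$ is a real constant and $u$ is radial.

In either case $u$ is now radial and $u_t=-\partial_z(Xu)=\xi_0u_s$ for a real constant $\xi_0$. Integrating (8) in $s$ gives $w_s=y+\xi_0u$, where $y=2\beta-\int_{-\infty}^su$ decreases from $2\beta$ to $-2\gamma$. The constants here are forced by the asymptotic slopes of $w$. Thus $du/dy=-y-\xi_0u$, and $u$ vanishes at both endpoints. It follows that $\xi_0=\xi$ and $u=U(y)$.

It remains to exclude $b\ne0$. In that case $\gamma=1>\beta$, so $\xi>0$. As $t\to-\infty$, the area would concentrate at $\zeta=1/b$. This contradicts the upper bound on $w$ in the original coordinate.

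**Step 4: the general case.** Translates of $w$ by $(\sigma(t_i),t_i)$, with $t_i\to\pm\infty$, subconverge smoothly to solutions satisfying the same hypotheses. By monotonicity and dominated convergence, these limits have constant $H$, equal to $H(\pm\infty)$. By Step 3, both limits are translates of the same soliton. So $H(+\infty)=H(-\infty)$, $H$ is constant, and Step 3 applies to $w$. ∎

## 7. End of the proof of Theorem B

Assume $\chi\le1+B$, that is, $\Gamma\le1$. For $j\in J$ we have $\beta_j\le\chi/2<1$. Put
$$P(t)=\frac{2\Gamma}{\sum_{i\in J}L_i^{-1}},\qquad\hat\gamma_j=\frac P{2L_j}\le\Gamma .$$
By (12), $\gamma_j-\hat\gamma_j\to0$. By (13) and $L_i\to\infty$, the change of $\hat\gamma_j$ over time intervals of bounded length tends to zero. Also $P\le C(1+t)$.

**The speed of each bubble.** Take $t_n\to\infty$ with $\hat\gamma_j(t_n)\to\gamma\in(0,1]$. By (9), (13) and (14), the functions $w(s-L_j(t_n),\theta,t_n+t)$ subconverge smoothly to a solution satisfying the hypotheses of Proposition 4. The normalization $y=0$ passes to the limit by (13). So the limit is $w_{\beta_j,\gamma}(s+\xi t)$.

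Integrating (8) gives $y_t=y-\langle w_s\rangle$. Differentiating $y(-L_j,t)=0$ then gives $L_j'=\langle w_s\rangle/\langle e^w\rangle$, evaluated at $s=-L_j$. By (18), and since the sequence was arbitrary,
$$L_j'=\xi(\beta_j,\hat\gamma_j)+o(1). \tag{19}$$

**Balancing.** Define $\phi(r)$ by $\int_{-1}^{1/r}xe^{\phi(r)x}dx=0$. This function is continuous and strictly increasing, with $\phi(1)=0$. Rescaling the definition of $\xi$ shows that
$$2\gamma\,\xi(\beta,\gamma)=\phi(\gamma/\beta).$$
The ratios $r_j=\hat\gamma_j/\beta_j$ stay in a compact subset of $(0,\infty)$, and (19) gives
$$\frac d{dt}\log\frac{r_i}{r_j}=-\frac{\phi(r_i)-\phi(r_j)+o(1)}{P(t)} .$$

Let $Q=\log(\max r_j/\min r_j)$, a locally Lipschitz function. For each $\delta>0$, we have $Q'\le-c_\delta/t$ at almost every large time at which $Q\ge\delta$. Since $\int^\infty dt/t=\infty$, it follows that $Q\to0$. Because $\sum\beta_jr_j=\Gamma$, we conclude that $r_j\to\Gamma/B$, that is, $\gamma_j\to\gamma_j^*$.

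**Conclusion.** We have shown that $w(s-L_j(t),\theta,t)\to w_{\beta_j,\gamma_j^*}(s)$ smoothly on compact sets. By (13) and §5.2, each cap $\{s<-L_j-N\}$ and the connected set
$$M\setminus\bigcup_{j\in J}\{s<-L_j+N\}$$
have diameter and area at most $Ce^{-cN}+o(1)$. The remaining annuli converge smoothly. Letting $t\to\infty$ and then $N\to\infty$ proves item 1. Item 2 follows because $S(\beta_j,\gamma_j^*)$ has area $4\pi(\beta_j+\gamma_j^*)=4\pi\chi\beta_j/B$.

Finally, $\kappa=\phi(\Gamma/B)$. So (19) and (12) give $L_j/t\to\kappa/(2\gamma_j^*)$ and $a/t\to\kappa$. By (5) and (7), $v/t\to-\kappa$ locally uniformly on $M^*$. By (9), (13) and (14), $v(p_j,t)=2\beta_jL_j+O(1)$. This proves item 3. ∎

## 8. Proof of Theorem C

Fix $J$ with $2B<\chi$. We apply a covering argument to a simplex of low-energy initial metrics. The simplex is inspired by the barycentre constructions of the elliptic theory [CM]. Constants in this section are independent of the parameters $x$ and $N$ below.

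**Initial data.** Let $x=(x_j)_{j\in J}$ with $x_j\ge0$ and $\sum x_j=1$. For $N$ large, put
$$\ell_j=\frac N{\max(x_j,\beta_j/B)}.$$
Fix a smooth $\omega\ge0$ supported in $(-1,0)$ with integral $1$. Let $\nu$ be the measure equal to $\frac{\lambda x_j}{2\pi}\omega(s+\ell_j)\,ds\,d\theta$ on $D_j$, $j\in J$, and zero elsewhere. Define $v_0=G\nu+\bar v_0$, with $\bar v_0$ fixed by $\int he^{v_0}=\lambda$.

The metric $e^{v_0}g_*$ has $R\,dA=\nu\ge0$ and is flat near the cone points, so Yin's theorem provides a solution. Since $\nu\le C\,dA_{g_c}$, the proof of (7) bounds the $g_c$-gradient of $\log(g(0)/g_c)$. The area bound then gives $g(0)\le Cg_c$.

We have $G\nu=2\chi x_j\min(|s|,\ell_j)+O(1)$ on $D_j$ for $j\in J$, and $G\nu=O(1)$ elsewhere. Since $x_j\ell_j\le N$,
$$\tfrac12\int|\nabla v_0|^2=\tfrac12\int G\nu\,d\nu\le\lambda\chi N+C .$$
Some $j$ has $x_j\ge\beta_j/B$. For this $j$, $x_j\ell_j=N$ and $\beta_j\ell_j\le BN$. Integrating over $\{s<-\ell_j\}$ gives $\int he^{G\nu}\ge ce^{2(\chi-B)N}$. Therefore
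$$\bar v_0\le-2(\chi-B)N+C,\qquad F(v_0)\le-\lambda(\chi-2B)N+C. \tag{20}$$

**Uniform estimates.** In the time $\tau=1-e^{-t}$, the function $\tilde u=e^{-t}u$ solves $\tilde u_\tau=\Delta\log(\tilde u/h)-\lambda$. Its initial value is a stationary supersolution. Comparing first with this supersolution and then with time translates shows that $\tilde u$ is nonincreasing. So $R\ge0$, and (3) holds from $t=0$ with $\varepsilon_0=0$. Also
$$F(v(t))-F(v_0)=\tfrac12\int(v(t)-v_0)\,d(\nu_t+\nu)\le\lambda t .$$
Letting $t\to0$ here and using (4) gives $F(v(t))\le F(v_0)$ for all $t$. Since $\lambda\bar v\le F$, (20) yields
$$a(t)\ge(\chi-2B)N-C\qquad\text{for all }t\ge0. \tag{21}$$
Thus §5.1 applies with uniform constants, and for large $N$ Lemma 2 applies at every $t_0\ge0$.

**The covering argument.** For $j\in J$, let $\mathcal C_j$ be the set of $x$ such that $m_j(t)\ge\pi\beta_j$ for all $t\ge0$. By (2), $\mathcal C_j$ is closed.

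Let $x$ lie in the face spanned by $J'\subset J$. For every index $j\notin J'$, including those outside $J$, we have $m_j(0)\le Ce^{\bar v_0}\le\pi\beta_j$. Suppose $x$ belonged to no $\mathcal C_j$ with $j\in J'$. Then Lemma 2 would apply to every disc, and the total area would eventually be at most $Ce^{-(\chi-2B)N}<\lambda$. This is impossible.

So the face spanned by $J'$ is covered by the closed sets $\mathcal C_j$, $j\in J'$. By the Knaster–Kuratowski–Mazurkiewicz lemma, the $\mathcal C_j$ have a common point. For the corresponding solution, $m_j\ge\pi\beta_j$ for all $j\in J$ and all $t$. The area outside $\bigcup_{j\in J}D_j$ is eventually at most $Ce^{-(\chi-2B)N}$. If this solution is of type (II), its concentration set is therefore exactly $J$.

**Excluding type (I).** Suppose these solutions are of type (I) for a sequence $N\to\infty$. Their limits are stationary solutions $v^N$ whose metrics are at most $Cg_c$. By (21), $\bar v^N\to-\infty$. By (7), their area densities tend to zero locally uniformly on $M^*$.

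Along a subsequence, the area measures converge to $\sum_{j\in J}\mu_j\delta_{p_j}$, with $\mu_j>0$ and $\sum\mu_j=\lambda$. Green's formula gives
$$v^N-\bar v^N\to\sum_{j\in J}\mu_jG(\cdot,p_j)\quad\text{in }C^1_{\rm loc}(M^*).$$

For a stationary solution of (8), differentiation shows that the Pohozaev quantity
$$\big\langle\tfrac12(w_s^2-w_\theta^2)+e^w\big\rangle$$
is independent of $s$. Since $v^N$ is bounded and has finite Dirichlet energy, its value on $D_j$ is $2\beta_j^2$. Let $N\to\infty$ at fixed $s$, and then let $s\to-\infty$. This gives
$$2\beta_j^2=\tfrac12\Big(2\beta_j-\frac{\mu_j}{2\pi}\Big)^2 .$$
Hence $\mu_j=8\pi\beta_j$, and summing gives $\chi=2B$, a contradiction. So for large $N$ the solution is of type (II). ∎

## References

- **[BM]** H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. PDE 16 (1991).
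- **[CM]** A. Carlotto, A. Malchiodi, *Weighted barycentric sets and singular Liouville equations on compact surfaces*, J. Funct. Anal. 262 (2012).
- **[DS]** R. Dervan, G. Székelyhidi, *The Kähler–Ricci flow and optimal degenerations*, arXiv:1612.07299.
- **[FM]** P. Feehan, M. Maridakis, *Łojasiewicz–Simon gradient inequalities for analytic and Morse–Bott functions on Banach spaces*, J. reine angew. Math.; arXiv:1510.03817.
- **[He]** W. He, *$\mathcal F$-functional and geodesic stability*, arXiv:1208.1020.
- **[Hö]** L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).
- **[KS]** N. Kavallaris, T. Suzuki, *Gradient inequality and convergence of the normalized Ricci flow*, arXiv:2101.05554.
- **[MRS]** R. Mazzeo, Y. Rubinstein, N. Sesum, *Ricci flow on surfaces with conic singularities*, Anal. PDE 8 (2015), 839–882.
- **[PSSW1]** D. H. Phong, J. Song, J. Sturm, X. Wang, *The Ricci flow on the sphere with marked points*, arXiv:1407.1118.
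- **[PSSW2]** D. H. Phong, J. Song, J. Sturm, X. Wang, *Convergence of the conical Ricci flow on $S^2$ to a soliton*, arXiv:1503.04488.
- **[PT]** J. Prajapat, G. Tarantello, *On a class of elliptic problems in $\mathbb R^2$: symmetry and uniqueness results*, Proc. Roy. Soc. Edinburgh A 131 (2001).
- **[R]** D. Ramos, *Ricci flow on cone surfaces*, Port. Math. 75 (2018), 11–65.
- **[Ta]** G. Talenti, *Elliptic equations and rearrangements*, Ann. Scuola Norm. Sup. Pisa (4) 3 (1976).
- **[T]** M. Troyanov, *Prescribing curvature on compact surfaces with conical singularities*, Trans. AMS 324 (1991).
- **[Y]** H. Yin, *Analysis aspects of Ricci flow on conical surfaces*, arXiv:1605.08836.
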